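\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim}{Claim}

\newcommand{\ELHr}{\ensuremath{\mathcal{ELH}^r}}
\newcommand{\EL}{\ensuremath{\mathcal{EL}}}
\newcommand{\Omc}{\mathcal{O}}
\newcommand{\Imc}{\mathcal{I}}
\newcommand{\Umc}{\mathcal{U}}
\newcommand{\Nmc}{\mathcal{N}}
\newcommand{\Tmc}{\mathcal{T}}
\newcommand{\NV}{\mathsf{N_V}}
\newcommand{\Trio}{\mathsf{Trio}(\NV)}
\newcommand{\Poly}{\mathbb{N}[\NV]}
\newcommand{\mn}[1]{\mathsf{#1}}
\newcommand{\ran}{\mathsf{ran}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\reach}{\mathsf{reach}}
\newcommand{\CR}[1]{\ensuremath{\mathsf{C}_{#1}}}
\newcommand{\NP}{\textsc{NP}}
\newcommand{\Exp}{\textsc{ExpTime}}
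\newcommand{\TwoExp}{\textsc{2ExpTime}}

\title{The Complexity of Query Answering with Provenance in \ELHr}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of deciding whether an annotated \ELHr{} ontology entails a Boolean conjunctive query with a given provenance polynomial, in the framework of Bourgaux, Ozaki, Pe\~naloza and Predoiu. The answer depends on the largest coefficient of the polynomial. The problem is \NP-complete for coefficient one, \Exp-complete for coefficient two, and \TwoExp-complete from three on. This holds with and without multiplicative idempotency, and each lower bound holds for a fixed TBox and a fixed query with two atoms. The exponential-time bound stated in earlier work thus improves to \NP{} in the first case, is optimal in the second, and is false in the third.
\end{abstract}

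\section{Introduction}

Description logics (DLs) of the \EL{} family are used for large ontologies because reasoning in them is cheap: axiom entailment takes polynomial time \cite{BBL05,BBL08}, and entailment of Boolean conjunctive queries (BCQs) is \NP-complete. A user who receives an answer may also want to know which axioms produced it. Semiring provenance \cite{GKT07} records this by attaching variables to axioms and polynomials to consequences. Building on the work of Calvanese et al.\ \cite{CLOPX19}, Bourgaux, Ozaki, Pe\~naloza and Predoiu \cite{BOPP20} defined such a semantics for \ELHr.

\begin{example}\label{ex:intro}
Annotate the fact $\mn{Scholar}(\mn{ada})$ with $u$, the axiom $\mn{Scholar}\sqsubseteq\exists\mn{advisor}$ with $v$, and the axiom $\ran(\mn{advisor})\sqsubseteq\mn{Scholar}$ with $w$. The query $\exists xy.\,\mn{advisor}(x,y)$ holds with provenance $uv$, because Ada has an advisor. It also holds with provenance $uvw$, because her advisor has one. So it is entailed with the polynomial $uv+uvw$. Entailment with $uvw+uvw$ would require two different matches with provenance $uvw$ in every model.
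\end{example}

The complexity of these entailments has not been settled. Assuming an idempotent product, Bourgaux et al.\ give a polynomial-space bound for an axiom annotated with a monomial, and state an exponential-time bound for a BCQ annotated with a polynomial. They leave the non-idempotent case open. Pe\~naloza \cite{Pen21} lowers the first bound to \NP{} and asks for the gap to the polynomial lower bound to be closed. For BCQs, Bourgaux, Ozaki and Pe\~naloza \cite{BOP23} obtain an \NP{} bound when the size of the annotation is fixed, and an exponential bound otherwise, in a setting without coefficients.

We give matching upper and lower bounds for all polynomials, both for the idempotent product of $\Trio$ and for the ordinary product of $\Poly$.

\begin{theorem}\label{thm:main}
Over $\Trio$ and over $\Poly$, deciding $\Omc\models(q,p)$ for an annotated \ELHr{} ontology $\Omc$, a BCQ $q$ and a polynomial $p$ is
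\begin{enumerate}
\item \NP-complete if all coefficients of $p$ are at most $1$;
\item \Exp-complete if all coefficients of $p$ are at most $2$;
\item \TwoExp-complete in general.
\end{enumerate}
Each lower bound holds for a fixed TBox and the query $\exists xytt'.\,C(x,t)\wedge D(y,t')$, with $p$ of the form $m$, $m+m$ and $m+m+m$, respectively, for a monomial $m$. The results hold with and without the unique name assumption.
\end{theorem}

Item~1 shows that provenance without coefficients costs no more than ordinary BCQ entailment, however long the monomials are. Item~3 contradicts the exponential-time bound of \cite{BOPP20}, and Section~\ref{sec:repeated} explains where the argument for that bound fails. After recalling the framework, we present a completion calculus, use it to answer queries, and then prove the lower bounds. Proofs not given in the text are in the appendix.

\section{Provenance for \ELHr}\label{sec:prelim}

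We recall the definitions of \cite{BOPP20}.

\subsection{Basic Notions}

A \emph{monomial} is a finite product of variables from a set $\NV$, and $1$ is the empty product. In $\Poly$, monomials are compared up to the order of their factors. In $\Trio$, repetitions are ignored as well, so a monomial is in effect a set of variables. Unless we say otherwise, our arguments apply to both. We write $n\mid m$ if $nn'=m$ for some $n'$, and $\deg m$ for the least number of factors needed to write $m$. Thus $m$ has at most $2^{\deg m}$ divisors, and a chain of distinct divisors has at most $\deg m+1$ members.

A \emph{polynomial} is a non-empty finite sum of monomials. The \emph{coefficient} of $m$ is the number of summands equal to $m$. Products and sums are written out in full, and $|\cdot|$ denotes the length of an expression.

An \emph{axiom} is a general concept inclusion (GCI) $C\sqsubseteq D$ with
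\[
C::=A\mid\top\mid C\sqcap C\mid\exists R.C,\qquad D::=A\mid\exists R,
\]
a role inclusion (RI) $R\sqsubseteq S$, a range restriction (RR) $\ran(R)\sqsubseteq A$, or an assertion $A(a)$ or $R(a,b)$. Here $A$ is a concept name, $R,S$ are role names, and $a,b$ are individual names.

\subsection{Annotated Ontologies}

An \emph{ontology} $\Omc$ is a finite set of pairs $(\alpha,v)$, where $\alpha$ is an axiom and $v\in\NV\cup\{1\}$. Its GCIs, RIs and RRs form its \emph{TBox}.

An interpretation $\Imc$ has a non-empty domain $\Delta^\Imc$ and maps each individual name $a$ to an element $a^\Imc$. For each monomial $n$, it assigns a set $A_n^\Imc$ of elements to each concept name $A$, and a set $R_n^\Imc$ of pairs to each role name $R$. (In \cite{BOPP20}, $n$ is written as the last component of a tuple.) We set $\top_1^\Imc=\Delta^\Imc$, $\top_n^\Imc=\emptyset$ for $n\ne1$, and
\begin{align*}
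(\exists R)_n^\Imc&=\{d\mid \exists e.\,(d,e)\in R_n^\Imc\},&
(C\sqcap C')_n^\Imc&=\textstyle\bigcup_{rr'=n}\bigl(C_r^\Imc\cap C'^{\,\Imc}_{r'}\bigr),\\
\ran(R)_n^\Imc&=\{e\mid \exists d.\,(d,e)\in R_n^\Imc\},&
(\exists R.C)_n^\Imc&=\textstyle\bigcup_{rr'=n}\{d\mid\exists e\in C_{r'}^\Imc.\,(d,e)\in R_r^\Imc\}.
\end{align*}
An annotated GCI, RI or RR $(Y\sqsubseteq Z,v)$ is satisfied if $Y_n^\Imc\subseteq Z_{nv}^\Imc$ for all $n$. The assertions $(A(a),v)$ and $(R(a,b),v)$ are satisfied if $a^\Imc\in A_v^\Imc$ and $(a^\Imc,b^\Imc)\in R_v^\Imc$, respectively. Models and entailment are defined as usual, also for axioms annotated with arbitrary monomials. As in \cite{BOPP20}, different names may denote the same element. The \emph{unique name assumption} forbids this for the names in the input.

\subsection{Annotated Queries}

A \emph{BCQ} $q$ is an existentially closed conjunction of atoms $A(y,t)$ and $R(y,y',t)$. The terms $y,y'$ are individual names or \emph{object variables}. The last term $t$ is a \emph{provenance variable} and occurs nowhere else in $q$. A \emph{match} $\pi$ of $q$ in $\Imc$ sends each name $a$ to $a^\Imc$, object variables to elements, and provenance variables to monomials, so that $\pi(y)\in A^\Imc_{\pi(t)}$ and $(\pi(y),\pi(y'))\in R^\Imc_{\pi(t)}$ for the respective atoms. It is an \emph{$m$-match} if the product of all the $\pi(t)$ is $m$.

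We write $\Omc\models(q,p)$ if, for every monomial $m$ with coefficient $c$ in $p$, every model of $\Omc$ has at least $c$ different $m$-matches of $q$. This is the condition $p\subseteq\mn{prov}_\Imc(q)$ of \cite{BOPP20}, spelled out. In particular, the monomials of $p$ can be tested one at a time.

\subsection{Discussion on Repeated Monomials}\label{sec:repeated}

Theorem~19 of \cite{BOPP20} states that $\Omc\models(q,p)$ iff $\Imc_\Omc\models(q^*,p)$, where $\Imc_\Omc$ is a canonical model and $q^*$ is a rewriting of $q$. Their Corollary~20 derives the exponential-time bound from it. The equivalence fails when a monomial is repeated.

\begin{example}\label{ex:counter}
Write the ontology of Example~\ref{ex:intro} as $\Omc=\{(A(a),u),(A\sqsubseteq\exists R,v),(\ran(R)\sqsubseteq A,w)\}$, and let $q=\exists xyt.\,R(x,y,t)$. Then $q^*=q$. The model $\Imc_\Omc$ has two $R$-edges annotated with $uvw$: one from $d_R^{uv}$ to $d_R^{uvw}$, and a loop at $d_R^{uvw}$. Hence $\Imc_\Omc\models(q^*,uvw+uvw)$.

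Now take the domain $\{a\}$, with $A_u=A_{uvw}=\{a\}$, $R_{uv}=R_{uvw}=\{(a,a)\}$, and all other extensions empty. Over $\Trio$ this is a model of $\Omc$ with a single $uvw$-match. So $\Omc\not\models(q,uvw+uvw)$.
\end{example}

The proof in \cite{BOPP20} maps the unravelling of $\Imc_\Omc$ homomorphically into each model. A homomorphism preserves the existence of an $m$-match, but it can identify two $m$-matches. Coefficients therefore require us to reason about models that merge elements.

\section{Reasoning with Annotated \ELHr{} Ontologies}\label{sec:completion}

An ontology is in \emph{normal form} if its GCIs have the form $A\sqcap A'\sqsubseteq B$, $A\sqsubseteq\exists R$ or $\exists R.A\sqsubseteq B$, where $B$ is a concept name and $A,A'$ are concept names or $\top$. An \emph{$m$-model} of such an ontology is an interpretation in which only divisors of $m$ have non-empty extensions, and which satisfies the axioms whenever the monomial of the required tuple divides $m$.

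\begin{lemma}\label{lem:nf}
Given $\Omc$ and $q$, one can compute in polynomial time an ontology $\Omc'$ in normal form such that, for all $m$ and $c$, $\Omc$ has a model with fewer than $c$ $m$-matches of $q$ iff $\Omc'$ has an $m$-model with fewer than $c$ $m$-matches of $q$.
\end{lemma}

In this section and the next, we fix $q$, $m$, and $\Omc$ in normal form. Let $\Nmc$ be a finite non-empty set of individual names that includes those of $\Omc$ and $q$.

A \emph{type} is a pair $[R,n]$, where $R$ is a role name of $\Omc$ and $n\mid m$. Types correspond to the auxiliary elements $d_R^n$ of \cite{BOPP20}. A \emph{node} is a type or a member of $\Nmc$. In an $m$-model $\Imc$, nodes stand for the sets
\[
\ext(a)=\{a^\Imc\},\qquad\ext([R,n])=\ran(R)_n^\Imc.
\]
To describe merging, we use a \emph{redirection}: a partial function $\rho$ that maps pairs of a node and a type into $\Nmc$. We say that $\Imc$ \emph{respects} $\rho$ if, whenever $\rho(s,[R,n])=a$, every $R_n$-successor of an element of $\ext(s)$ equals $a^\Imc$.

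\begin{table}[t]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
&premises&axiom or condition&conclusion\\
\midrule
\CR0&&&$\top_1(s)$,\quad $R\sqsubseteq_1R$,\quad $\reach(a)$\\
\CR1&&$(A(a),v)$, resp.\ $(R(a,b),v)$&$A_v(a)$, resp.\ $R_v(a,b)$\\
\CR2&$R\sqsubseteq_rS$&$(S\sqsubseteq S',v)$&$R\sqsubseteq_{rv}S'$\\
\CR3&$A_n(s)$, $A'_r(s)$&$(A\sqcap A'\sqsubseteq B,v)$&$B_{nrv}(s)$\\
\CR4&$A_n(s)$&$(A\sqsubseteq\exists R,v)$&$s\to[R,nv]$\\
\CR5&$R\sqsubseteq_rS$&$(\ran(S)\sqsubseteq A,v)$&$A_{nrv}([R,n])$\\
\CR6&$s\to[R,n]$, $R\sqsubseteq_rS$, $A_{r'}([R,n])$&$(\exists S.A\sqsubseteq B,v)$&$B_{nrr'v}(s)$\\
\midrule
\CR7&$R_n(s,a)$&$(R\sqsubseteq S,v)$&$S_{nv}(s,a)$\\
\CR8&$R_n(s,a)$, $A_r(a)$&$(\exists R.A\sqsubseteq B,v)$&$B_{nrv}(s)$\\
\CR9&$R_n(s,a)$, $\reach(s)$&$(\ran(R)\sqsubseteq A,v)$&$A_{nv}(a)$\\
\CR{10}&$s\to[R,n]$&$\rho(s,[R,n])=a$&$R_n(s,a)$\\
\CR{11}&$s\to\tau$, $\reach(s)$&$\rho(s,\tau)$ undefined&$\reach(\tau)$\\
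\bottomrule
\end{tabular}
\caption{Completion rules. Here $s$ is a node, $\tau$ is a type, and $a,b\in\Nmc$. The axioms belong to $\Omc$. A rule applies only if the monomials in its conclusion divide $m$.}\label{tab:rules}
\end{table}

Table~\ref{tab:rules} derives \emph{judgements} for a fixed $\rho$. A \emph{request} $s\to[R,n]$ says that the elements described by $s$ need an $R_n$-successor. The judgement $\reach(s)$ says that such elements exist.

The derivable judgements define an interpretation $\Umc_\rho$. Its elements are the sequences $s_0s_1\cdots s_j$, $j\ge0$, such that $\reach(s_0)$ is derivable and each $s_{i-1}\to s_i$ is a derivable request on which $\rho$ is undefined. A name $a\in\Nmc$ denotes the sequence $a$, and all other elements are \emph{anonymous}. For a sequence $e$ with last node $s$:
\begin{itemize}
\item $e\in A_n$ iff $A_n(s)$ is derivable;
\item for $a\in\Nmc$, $(e,a)\in R_n$ iff $R_n(s,a)$ is derivable;
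\item for a child $e[R,n]$ of $e$ and $n'\mid m$, $(e,e[R,n])\in S_{n'}$ iff $n'=nr$ for some derivable $R\sqsubseteq_rS$.
\end{itemize}
There are no other edges. A match in $\Umc_\rho$ is \emph{short} if it uses only sequences of length at most $|q|+1$ and, in case it uses an anonymous element, it maps some variable to a sequence of the form $\tau$ or $a\tau$.

\begin{lemma}\label{lem:forest}
Let $\rho$ be a redirection.
\begin{enumerate}
\item $\Umc_\rho$ is an $m$-model of $\Omc$.
\item For each $m$-model $\Imc$ of $\Omc$ that respects $\rho$, there is a homomorphism $h:\Umc_\rho\to\Imc$ that preserves annotations and the names in $\Nmc$. For one element of the form $\tau$, we may prescribe $h(\tau)$ to be any member of $\ext(\tau)$. Alternatively, for one element $a[R,n]$, we may prescribe $h(a[R,n])$ to be any $R_n$-successor of $a^\Imc$.
\item If $\Umc_\rho$ has an $m$-match, then it has a short one, which uses an anonymous element iff the given match does.
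\end{enumerate}
\end{lemma}

There are exponentially many judgements, so all derivable ones can be computed in exponential time. Without redirections, a single judgement can be certified much more cheaply.

\begin{theorem}\label{thm:derive}
For $\rho=\emptyset$, deciding whether a judgement is derivable, given $\Omc$, $\Nmc$ and $m$, is in \NP.
\end{theorem}

The two products need different arguments. Over $\Poly$, a derivation contains only linearly many distinct monomials. Over $\Trio$ it may contain exponentially many. In that case we use idempotency to turn the rules into a small context-free grammar, and then guess an order of the variables, as in \cite{Pen21}.

\section{Query Answering with Provenance}\label{sec:upper}

By Lemma~\ref{lem:nf}, it suffices to decide whether every $m$-model of $\Omc$ has at least $c$ $m$-matches.

\subsection{Coefficient One}

\begin{theorem}\label{thm:np}
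Deciding whether every $m$-model of $\Omc$ has an $m$-match of $q$ is in \NP.
\end{theorem}
\begin{proof}
Every $m$-model respects the empty redirection. By Lemma~\ref{lem:forest}, the condition thus holds iff $\Umc_\emptyset$ has a short $m$-match. We guess such a match, which has polynomial size, and check that its monomials multiply to $m$. That its sequences belong to $\Umc_\emptyset$ and satisfy the atoms of $q$ is witnessed by polynomially many judgements. We guess these and verify them using Theorem~\ref{thm:derive}.
\end{proof}

\subsection{Coefficient Two}

If a model has at most one $m$-match, then any element used in an $m$-match must equal the corresponding element of that one match. The merges are forced, so we can compute them deterministically.

A \emph{candidate} consists of a non-empty set $\Nmc$ of at most $|\Omc|+|q|$ names, a map from the names of $\Omc$ and $q$ into $\Nmc$, and an assignment $\pi^*$. We apply the map to $\Omc$ and $q$. The assignment sends object variables into $\Nmc$ and provenance variables to divisors of $m$. An $m$-model \emph{fits} the candidate if it interprets $\Nmc$ injectively and has no $m$-match other than $\pi^*$. For each candidate, we start from $\rho=\emptyset$ and repeat the following steps.
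\begin{enumerate}
\item If $\Umc_\rho$ has an $m$-match into $\Nmc$ other than $\pi^*$, reject the candidate.
\item Otherwise, if no short $m$-match uses an anonymous element, accept the candidate.
\item Otherwise, take a short $m$-match that maps some variable $x$ to a sequence $\tau$ or $a\tau$. In the first case, set $\rho(s,\tau):=\pi^*(x)$ for all $s$ where it is undefined. In the second case, set $\rho(a,\tau):=\pi^*(x)$.
\end{enumerate}

\begin{theorem}\label{thm:exp}
The procedure runs in exponential time, and accepts some candidate iff $\Omc$ has an $m$-model with at most one $m$-match of $q$.
\end{theorem}

\subsection{Arbitrary Coefficients}

When two matches are allowed, an element can be merged with either of them. We then guess the part of the model that contains the matches, and check by type elimination that it can be completed without creating new ones.

\begin{theorem}\label{thm:2exp}
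Deciding whether every $m$-model of $\Omc$ has at least $c$ $m$-matches of $q$ is in \TwoExp, even if $c$ is given in binary.
\end{theorem}

Theorems~\ref{thm:np}--\ref{thm:2exp} give the upper bounds of Theorem~\ref{thm:main}. Under the unique name assumption, Theorem~\ref{thm:np} is unchanged because $\Umc_\emptyset$ satisfies the assumption. In the other two procedures, we consider only injective maps on the names of the input.

\section{Lower Bounds}\label{sec:lower}

The three reductions share two devices. Axioms shown without an annotation are annotated with $1$.

The first device produces exponentially many monomials from polynomially many assertions. A \emph{circuit} is an acyclic graph made of input gates, labelled with a variable or $1$, of $+$-gates, and of binary $\times$-gates. Each gate defines a set of monomials: an input gives a singleton, $+$ takes the union, and $\times$ takes all pairwise products. We view gates as individuals and assert
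\begin{itemize}
\item $(T(g),v)$ for an input gate $g$ labelled $v$;
\item $E(g,g')$ for each child $g'$ of a $+$-gate $g$;
\item $E_1(g,g_1)$ and $E_2(g,g_2)$ for a $\times$-gate $g$ with children $g_1,g_2$.
\end{itemize}
If a gate $g$ defines the set $\mathcal F$, we \emph{load} a concept name $G$ with $\mathcal F$ at an individual $o$ by also asserting $O_G(o,g)$. The fixed GCIs
\[
\exists E.T\sqsubseteq T,\qquad\exists E_1.T\sqcap\exists E_2.T\sqsubseteq T,\qquad\exists O_G.T\sqsubseteq G
\]
then derive $o\in G_n$ exactly for $n\in\mathcal F$. Each reduction loads a fixed list of concept names.

The second device turns a bound on the number of matches into constraints on the model. Let $X$ be the set of variables used in the circuits; we also write $X$ for their product. With two further variables $u,w$, put
\[
m=Xuw,\qquad q_0=\exists xytt'.\,C(x,t)\wedge D(y,t'),
\]
and let $\Tmc_0$ consist of $\top\sqsubseteq\exists S$ and
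\begin{gather*}
(\ran(S)\sqsubseteq D,u),\quad(\ran(S)\sqsubseteq D,w),\quad(\ran(S)\sqsubseteq D',u),\quad(D'\sqsubseteq D,w),\\
(F\sqsubseteq C,u),\quad(F\sqsubseteq C,w).
\end{gather*}
All our ontologies contain $\Tmc_0$ and the circuit GCIs. The axioms outside $\Tmc_0$ do not mention $u,w,D,D'$, and do not have $C$ on the left.

To describe a model, we give its domain and its role edges. We then take the least concept extensions that satisfy the concept assertions, the RRs, and the GCIs with a concept name on the right. We call the result \emph{generated} by the edges.

\begin{lemma}\label{lem:count}
Let $\Imc$ be a model of such an ontology, and let $\Delta_S=\ran(S)_1^\Imc$.
\begin{enumerate}
\item $\Imc$ has at least $|\Delta_S|\cdot|C_X^\Imc|$ $m$-matches of $q_0$. It has at least three if $C_X^\Imc$ and $F_X^\Imc$ are both non-empty.
\item Suppose that $\Imc$ is generated by edges with monomials over $X$, that all $S$-edges have monomial $1$, and that $F_X^\Imc=\emptyset$. Then $\Imc$ has exactly $|\Delta_S|\cdot|C_X^\Imc|$ $m$-matches.
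\end{enumerate}
\end{lemma}

So $F_X$ acts as a failure predicate. In a model with one match, $\Delta_S$ and $C_X$ are singletons. In a model with two, $\Delta_S$ can be a set of two truth values, and $\top\sqsubseteq\exists S$ becomes a binary choice. Monomials encode configurations or addresses, and we compare two encodings by testing whether a product equals $X$.

\begin{theorem}\label{thm:hard}
For each $c\in\{1,2,3\}$ there is a fixed TBox such that deciding $\Omc\models(q_0,c\cdot m)$, given $m$ and an ontology $\Omc$ with this TBox, is hard for \NP, \Exp{} and \TwoExp, respectively. Here $c\cdot m$ is the sum of $c$ copies of $m$.
\end{theorem}

The countermodels built in the proof keep different names apart, so the theorem also holds under the unique name assumption. This completes the proof of Theorem~\ref{thm:main}. Since $\Exp\ne\TwoExp$, no other algorithm can rescue the exponential-time bound for unrestricted polynomials. The case $c=1$ also closes the gap left in \cite{Pen21}.

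\begin{corollary}\label{cor:axiom}
Entailment of an assertion annotated with a monomial is \NP-complete over $\Trio$ and over $\Poly$. Over $\Trio$, so is entailment of an annotated inclusion between concept names.
\end{corollary}

\section{Discussion and Conclusions}

The cost of provenance for \ELHr{} queries comes from coefficients. Long monomials alone leave the problem in \NP, and dropping idempotency changes none of the three bounds. Our reductions annotate many axioms with $1$, as the framework of \cite{BOPP20} permits. We have not determined the exact complexity when all axioms must carry pairwise distinct variables, although the upper bounds of course still apply.

\medskip\noindent\textbf{Related work.}
The semantics is that of \cite{BOPP20}, which extends the one given for DL-Lite in \cite{CLOPX19}. Our calculus descends from the completion rules of \cite{BBL05,BOPP20}, and its types from the combined approach \cite{LTW09,BOPP20}. The device of guessing an order of the variables is due to Pe\~naloza \cite{Pen21}. The later framework of \cite{BOP23} also covers inverse roles, which we do not treat. For Datalog, Calautti et al.\ \cite{CLPS24} show that membership in the why-provenance is \NP-complete in data complexity. Their upper bound is for a fixed program without existential quantifiers, whereas in Theorem~\ref{thm:np} the TBox and the query are part of the input.

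Coefficients make provenance a relative of counting queries \cite{KR15,BMT22}. The idea of closing a predicate by bounding the number of matches comes from that literature. Bienvenu, Mani\`ere and Thomazo \cite{BMT22} show that counting queries over \EL{} are \TwoExp-complete in combined complexity and co\NP-complete in data complexity. With provenance, \TwoExp-hardness already holds for a fixed TBox, a fixed query and the threshold three. The proof of Theorem~\ref{thm:2exp} combines two standard tools: rolling up queries into tree formulas \cite{HT00} and type elimination \cite{Pra79}.

\section*{Proofs for Section~\ref{sec:completion}}

\begin{proof}[Proof of Lemma~\ref{lem:nf}]
For each complex subconcept $C$ of a left-hand side, take a fresh name $A^C$. Let $A^C=C$ if $C$ is a concept name or $\top$. Add the axioms $A^C\sqcap A^{C'}\sqsubseteq A^{C\sqcap C'}$ and $\exists R.A^C\sqsubseteq A^{\exists R.C}$ for these subconcepts, annotated with $1$. Replace $(C\sqsubseteq B,v)$ by $(A^C\sqcap\top\sqsubseteq B,v)$, and $(C\sqsubseteq\exists R,v)$ by $(A^C\sqsubseteq\exists R,v)$. This gives $\Omc'$.

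A model of $\Omc'$ satisfies $C_n\subseteq(A^C)_n$ by induction on $C$, so it is a model of $\Omc$. A model of $\Omc$ becomes one of $\Omc'$ when each $A^C$ is interpreted as $C$. The matches of $q$ are unaffected.

In any instance of an axiom, the monomials of the premises divide that of the conclusion. So deleting from a model all tuples whose monomial does not divide $m$ gives an $m$-model. Conversely, take an $m$-model and let $A_n$ and $R_n$ be the full relations, for all concept and role names and all $n\nmid m$. This gives a model. Neither operation changes the $m$-matches, since these use only divisors of $m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
(1) Assertions hold by \CR1, and GCIs $A\sqcap A'\sqsubseteq B$ by \CR3. For $A\sqsubseteq\exists R$, rule \CR4 derives a request. If $\rho$ is undefined on it, the sequence has the required child; otherwise \CR{10} supplies an edge into $\Nmc$. Along an edge to a child, RIs, RRs and GCIs $\exists R.A\sqsubseteq B$ hold by \CR2, \CR5 and \CR6. Along an edge into $\Nmc$ they hold by \CR7, \CR9 and \CR8. For \CR9, note that \CR{11} derives $\reach(s)$ for the last node $s$ of every sequence.

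(2) Read the judgements in $\Imc$ as follows:
\begin{center}
\begin{tabular}{ll}
$A_n(s)$&$\ext(s)\subseteq A_n^\Imc$\\
$R_n(s,a)$&$\ext(s)\times\{a^\Imc\}\subseteq R_n^\Imc$\\
$s\to[R,n]$&every element of $\ext(s)$ has an $R_n$-successor\\
$R\sqsubseteq_rS$&$R_n^\Imc\subseteq S_{nr}^\Imc$ whenever $nr\mid m$\\
$\reach(s)$&$\ext(s)\ne\emptyset$.
\end{tabular}
\end{center}
Each rule preserves truth. For \CR6 and \CR{11}, use that an $R_n$-successor lies in $\ext([R,n])$. For \CR9, the premise $\reach(s)$ ensures that an $R_n$-edge into $a^\Imc$ exists. For \CR{10}, use that $\Imc$ respects $\rho$. The other rules restate the semantics.

Define $h$ by induction on the length of sequences. For a sequence $s$ of length one, choose any $h(s)\in\ext(s)$. Let $h(e[R,n])$ be any $R_n$-successor of $h(e)$. By induction, $h(e)\in\ext(s)$ for the last node $s$ of $e$, so this successor exists. By the readings above, $h$ preserves all concept facts and edges, whichever choices were made.

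(3) Consider the variables with anonymous images, and join two of them if they share a role atom. Edges between anonymous elements lead from parent to child. So the images of a connected component form a subtree with fewer than $|q|$ edges, whose top element has the form $e\tau$, with $e$ possibly empty. If $e$ is empty or belongs to $\Nmc$, leave the component unchanged.

Otherwise $e$ is anonymous, and we delete the prefix $e$ from all images of the component. The results are elements of $\Umc_\rho$, because $\reach(\tau)$ is derivable. Concept atoms, atoms within the component and atoms leading into $\Nmc$ are preserved, since last nodes and the parent relation are. No atom enters the component from another term. Indeed, that term would be mapped to the parent of an image, which is anonymous, so it would belong to the component. Treating every component in this way gives a short $m$-match.
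\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derive}]
As $\rho=\emptyset$, a judgement $R_n(s,a)$ is derivable only for $s\in\Nmc$. We may thus drop the premise $\reach(s)$ from \CR9 and treat $\reach$ last. Call $n$ the monomial of a request $s\to[R,n]$. In each of the rules \CR0--\CR9, the monomial of the conclusion is the product of the monomials of the premises and a \emph{local factor}. This factor is $1$ in \CR0, $nv$ in \CR5, and $v$ elsewhere.

The \emph{top part} of a derivation tree consists of the judgements reached from the root without entering the third premise of \CR6. Suppose the root is $A_r(\tau)$ or $\tau\to\tau'$ for a type $\tau$. Then the top part uses only \CR0 and \CR2--\CR6, and all its judgements other than role inclusions are about $\tau$.

\smallskip\noindent\emph{The case $\Poly$.}
The local factors of a derivation tree multiply to a divisor of $m$, so at most $\deg m$ rule applications have a factor other than $1$. The monomial at a tree node is determined by the set of these applications in its subtree. Any two such sets are nested or disjoint, so there are at most $2\deg m$ non-empty ones. Going from conclusions to premises, a new type $[R,n]$ is introduced only by \CR6, and then $n$ is the monomial of the first premise. Hence the whole tree mentions at most $2\deg m+2$ monomials. We guess them. There are polynomially many judgements over these monomials, and we close under the rules in polynomial time.

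\smallskip\noindent\emph{The case $\Trio$.}
Here a product of divisors of $m$ again divides $m$. Let the \emph{modified calculus} be obtained by changing the third premise of \CR6 to $A_{r'}([R,1])$. This premise no longer depends on the monomial of the request.

In a modified derivation of $A_r([R,n])$, we can therefore replace the node $[R,n]$ by $[R,1]$ throughout the top part and recompute the monomials. Only the local factors of \CR5 change, and only by the factor $n$. We obtain a modified derivation of the same height of some $A_{r'}([R,1])$ with $nr=nr'$. The same works from $[R,1]$ to $[R,n]$.

The conclusion of \CR6 depends on the monomial of its third premise only through its product with $n$. So the first replacement shows that the modified calculus is closed under the original \CR6. The second shows, by induction on the height of modified derivations, that their conclusions are derivable in the original calculus. The two calculi thus derive the same judgements.

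Now erase the monomial of each judgement, keeping its nodes; a request $s\to[R,n]$ becomes $s\to R$. Each modified rule becomes a context-free production that rewrites its conclusion into its premises, followed by the variables of its local factor. A judgement with monomial $r$ is derivable iff its nonterminal generates a word whose set of letters is the set $V$ of variables of $r$. From a judgement about $s$, the productions reach only the node $s$, the types $[R,1]$, and $\Nmc$. So the relevant grammar has polynomial size. Guess an ordering $v_1,\dots,v_k$ of $V$, and test whether the grammar generates a word in $V^*v_1V^*\cdots v_kV^*$. This is an emptiness test for the intersection of a context-free language with a regular language, which takes polynomial time.

\smallskip\noindent\emph{Reachability.}
Consider a derivation of $[R,n]\to[R',n']$. If its top part uses \CR5, then $n\mid n'$. Otherwise we can replace $[R,n]$ in the top part by any $a\in\Nmc$, without changing any monomial, and derive $a\to[R',n']$.

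Take a shortest chain of derivable requests $a\to\tau_1\to\dots\to\tau_j$ that ends in a given type. The second alternative cannot occur in it, so the monomial of each $\tau_i$ divides that of $\tau_{i+1}$. The $\tau_i$ are distinct, hence $j\le|\Omc|(\deg m+1)$. We guess the chain and verify its requests as above.
\end{proof}

\section*{Proofs for Section~\ref{sec:upper}}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
An $m$-model with at most one $m$-match fits some candidate. To see this, introduce one name for each element that interprets a name of the input or is used in the match, or for an arbitrary element if there is none. Conversely, a fitting model yields an $m$-model of the original ontology with at most one $m$-match.

Fix a candidate. We show that every fitting model $\Imc$ respects $\rho$ at all times. This is clear for $\rho=\emptyset$. Let $\pi$ be the match chosen in Step~3, and let $\tau=[R,n]$.
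\begin{itemize}
\item Suppose $\pi(x)=\tau$, and let $d\in\ext(\tau)$. Lemma~\ref{lem:forest}(2) gives a homomorphism $h$ with $h(\tau)=d$. Then $h\circ\pi$ is an $m$-match in $\Imc$, so it equals $\pi^*$, and $d=\pi^*(x)^\Imc$. Thus every $R_n$-successor of any element is $\pi^*(x)^\Imc$.
\item Suppose $\pi(x)=a\tau$. The same argument applies to every $R_n$-successor $d$ of $a^\Imc$.
\end{itemize}
In both cases $\Imc$ respects the extended $\rho$.

If Step~1 rejects, the offending match carries over to every fitting model by Lemma~\ref{lem:forest}(2). It remains different from $\pi^*$ because $\Nmc$ is interpreted injectively. So no model fits. If Step~2 accepts, then $\Umc_\rho$ fits, by Lemma~\ref{lem:forest}(1) and (3).

Each execution of Step~3 defines a new value of $\rho$. For the sequence $a\tau$ this follows from the definition of $\Umc_\rho$. For the sequence $\tau$ it follows because $\reach(\tau)$ was derived by \CR{11}. Let $k\le|\Nmc|+|\Omc|2^{\deg m}$ be the number of nodes. There are at most $k^2+1$ rounds. Each recomputes the derivable judgements and inspects at most $(k^{|q|+2}+2^{\deg m})^{|q|}$ assignments. There are exponentially many candidates, so the total time is exponential.
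\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2exp}]
Let $\Nmc$ be a non-empty set of at most $|\Omc|+c|q|$ elements, in which the individual names of $\Omc$ and $q$ are interpreted. Call elements outside $\Nmc$ \emph{outer}, and let $\exists^\circ$ range over them. We use predicates $A_n$ and $R_n$, where $A,R$ occur in the input and $n\mid m$. A \emph{label} is a set of predicates $R_n$.

A \emph{tree formula} $\psi(x)$ is a possibly empty conjunction of \emph{basic formulas}. These have one of the forms
\[
A_n(x),\qquad R_n(x,a)\ \ (a\in\Nmc),\qquad
\exists^\circ y.\Bigl(\bigwedge_{R_n\in\lambda}R_n(x,y)\wedge\psi(y)\Bigr),
\]
where $\lambda$ is a non-empty label and $\psi$ is a tree formula. We consider only formulas with at most $|q|$ atoms, up to renaming of variables, so there are exponentially many. A \emph{profile} is a set $\sigma$ of basic formulas. We regard $\top_1(x)$ as a member of every profile, and write $\psi\subseteq\sigma$ if all conjuncts of $\psi$ are in $\sigma$.

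A \emph{forest sentence} is a conjunction of sentences $\psi(a)$ and $\exists^\circ x.\psi(x)$, with each $\psi$ non-empty and at most $|q|$ atoms in total. Its atoms form a structure on $\Nmc$ and the quantified variables, and we regard the latter as outer elements. The sentence is \emph{dangerous} if this structure has an $m$-match of $q$ that uses an outer element.

A \emph{frame} consists of a profile $\sigma_a$ for each $a\in\Nmc$ and a set $\Psi$ of tree formulas. The atomic formulas in the $\sigma_a$ define a structure $\mathcal M$ on $\Nmc$. The frame \emph{licenses} a forest sentence if $\psi\subseteq\sigma_a$ for each conjunct $\psi(a)$, and $\psi\in\Psi$ for each conjunct $\exists^\circ x.\psi(x)$. The frame is \emph{safe} if
\begin{itemize}
\item $\mathcal M$ satisfies the assertions whose annotation divides $m$;
\item $\mathcal M$ has fewer than $c$ $m$-matches;
\item no dangerous sentence is licensed.
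\end{itemize}

Below, axioms are understood as in $m$-models. A triple $(\sigma,\lambda,\sigma')$ is \emph{consistent} if all RIs, RRs and GCIs $\exists R.A\sqsubseteq B$ hold along an edge with label $\lambda$, whose source has the concept atoms of $\sigma$ and whose target has those of $\sigma'$. A set $\Sigma$ of profiles \emph{supports} $\sigma$ if the following hold.
\begin{enumerate}
\item[(a)] The concept atoms of $\sigma$ satisfy the GCIs $A\sqcap A'\sqsubseteq B$.
\item[(b)] For each $a\in\Nmc$, the triple $(\sigma,\{R_n\mid R_n(x,a)\in\sigma\},\sigma_a)$ is consistent.
\item[(c)] Let $A_n(x)\in\sigma$, $(A\sqsubseteq\exists R,v)\in\Omc$ and $nv\mid m$. Then either $R_{nv}(x,a)\in\sigma$ for some $a$, or there is a consistent $(\sigma,\lambda,\sigma')$ with $R_{nv}\in\lambda$ and $\sigma'\in\Sigma$ such that $\sigma$ contains every quantified basic formula built from some $\lambda'\subseteq\lambda$ and some $\psi\subseteq\sigma'$.
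\end{enumerate}

\begin{claim}
There is an $m$-model with fewer than $c$ $m$-matches iff, for some $\Nmc$ and some safe frame, there is a set $\Sigma$ that supports its own members and all the $\sigma_a$, and such that $\psi\subseteq\sigma\in\Sigma$ implies $\psi\in\Psi$.
\end{claim}

$(\Rightarrow)$ Given such an $m$-model $\Imc$, let $\Nmc$ consist of the elements named in the input and those used in $m$-matches, adding one if there are none. Give each element the profile of the basic formulas that it satisfies. Let $\Sigma$ be the set of profiles of outer elements, and $\Psi$ the set of tree formulas true at some outer element. The edges of $\Imc$ witness (a)--(c). A licensed sentence is true in $\Imc$. If it were dangerous, $\Imc$ would have an $m$-match using an outer element, contrary to the choice of $\Nmc$. So the frame is safe.

$(\Leftarrow)$ Start with $\Nmc$, where $a$ has profile $\sigma_a$. Whenever an element needs the second alternative of (c), give it a fresh child with profile $\sigma'$, joined by an edge with label $\lambda$, and continue with the children. Each element receives exactly the concept facts and the edges into $\Nmc$ listed in its profile. By (a)--(c) and safety, the result is an $m$-model, and its restriction to $\Nmc$ is $\mathcal M$.

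Every basic formula true at an element belongs to its profile. This is immediate for atoms. For a quantified formula, the witness is a child, and we apply the induction hypothesis and (c). Hence every true forest sentence is licensed.

Suppose that an $m$-match uses an outer element. The outer elements form a forest, and each has just one predecessor. So the at most $|q|$ facts used by the match form the structure of a forest sentence. This sentence is true and dangerous, contradicting safety. All $m$-matches therefore lie in $\mathcal M$, and there are fewer than $c$. This proves the claim.

\smallskip
Even for $c$ in binary, the set $\Nmc$ and the sets of formulas and forest sentences have exponential size. There are thus doubly exponentially many frames, profiles and labels, and safety can be checked in exponential time. For each safe frame, start from all profiles whose tree formulas lie in $\Psi$, and repeatedly delete unsupported ones. Support is monotone in $\Sigma$, so this yields the largest possible $\Sigma$. Finally, check that it supports all the $\sigma_a$. The total time is doubly exponential.
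\end{proof}

\section*{Proofs for Section~\ref{sec:lower}}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
(1) The set $\Delta_S$ is non-empty and is contained in $D_u$, $D_w$ and $D_{uw}$. Each element of $C_X\times\Delta_S$ gives a match with $(t,t')\mapsto(X,uw)$. An element of $F_X$ lies in $C_{Xu}$ and $C_{Xw}$, which gives two further matches, with $(Xu,w)$ and $(Xw,u)$.

(2) The concept $D$ holds only on $\Delta_S$, with monomials $u$, $w$ and $uw$. The monomials of $C$ have the form $n$, $nu$ or $nw$, with $n$ over $X$, and the last two arise only from $F_n$. An $m$-match needs $n=X$. As $F_X$ is empty, it pairs an element of $C_X$ with one of $D_{uw}=\Delta_S$.
\end{proof}

We obtain circuits from automata. Given a finite automaton, a length $\ell$, and a monomial $\mu(k,\gamma)$ for each position $k\le\ell$ and letter $\gamma$, the set
\begin{equation}\label{eq:nfa}
\{\mu(1,\gamma_1)\cdots\mu(\ell,\gamma_\ell)\mid\gamma_1\cdots\gamma_\ell\text{ is accepted}\}
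\end{equation}
has a circuit that can be built in polynomial time. Use one $+$-gate for each state and position, and one $\times$-gate for each transition and position. Also, $\prod_{x\in Y}(1+x)$ defines all square-free monomials over a set $Y$.

We prove the three cases of Theorem~\ref{thm:hard} separately. In each model that we construct, the gates are distinct elements, and the edges of $E$, $E_1$, $E_2$ and $O_G$ are just the asserted ones.

\begin{proof}[Proof of Theorem~\ref{thm:hard}, $c=1$]
We reduce from exact cover by $3$-sets \cite{GJ79}. Let $Y_1,\dots,Y_j$ be three-element subsets of $X$, viewed as monomials, where $|X|=3k$. Load $C$ at $o$ with the set $\mathcal F$ defined by $(Y_1+\dots+Y_j)^k$. For either product, $X\in\mathcal F$ iff $k$ of the sets partition $X$.

If $X\in\mathcal F$, every model has an $m$-match by Lemma~\ref{lem:count}(1). Otherwise, add an $S$-edge with monomial $1$ from every individual to $o$. The generated model has $C_X=F_X=\emptyset$, so it has no $m$-match by Lemma~\ref{lem:count}(2).
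\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}, $c=2$]
Fix an alternating Turing machine that decides an \Exp-complete language in polynomial space \cite{CKS81}, and in which each non-halting configuration has two successors. On a given input, configurations are words of polynomial length $\ell$ over a fixed alphabet $\Gamma$. Let $K_0$ be the initial configuration and $\mathcal B$ the set of accepting halting ones. Let $\mathcal R$ contain $(K,K_1,K_2)$ for each universal $K$ with successors $K_1,K_2$, and $(K,K',K')$ for each successor $K'$ of an existential $K$.

Let $\mn{Acc}$ be the least set that includes $\mathcal B$ and contains $K$ whenever $(K,K_1,K_2)\in\mathcal R$ and $K_1,K_2\in\mn{Acc}$. The machine accepts iff $K_0\in\mn{Acc}$. Both $\mathcal B$ and $\mathcal R$ are recognised by finite automata that read the words in parallel.

\smallskip\noindent\emph{Encoding.}
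We use twelve \emph{registers} $z\in\mathbb Z_3\times\{1,2\}^2$. The register $z=(b,i,i')$ has two children $zj=(b+1,i',j)$, $j=1,2$. A register, its two children and its four grandchildren are pairwise distinct.

Register $z$ has the variables $X^z=\{x^z_{k,\gamma}\mid k\le\ell,\ \gamma\in\Gamma\}$, and $X$ is the union of the $X^z$. Let $e^z(K)=\prod_kx^z_{k,K(k)}$, and let $\bar e^z(K)$ be the product of the other variables of $X^z$. For either product,
\begin{equation}\label{eq:test}
\bar e^z(K)\,e^z(K')=X^z\quad\text{iff}\quad K=K'.
\end{equation}
A \emph{$z$-code} of $K$ is the product of $e^z(K)$ with a square-free monomial over $X^{z1}\cup X^{z2}$. For $\theta=(K,K_1,K_2)\in\mathcal R$, one such code is
\[
n^z(\theta)=e^z(K)\,\bar e^{z1}(K_1)\,\bar e^{z2}(K_2).
\]

Fix a register $z_0$. Assert $S(o,o)$, and load the following sets at $o$. They have small circuits by \eqref{eq:nfa} and the remark after it.
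\begin{center}
\begin{tabular}{ll}
$C$&$\{X\}$\\
$G^z$&$\{n^z(\theta)\mid\theta\in\mathcal R\}$\\
$P^z$&$\{e^z(K)\mid K\in\mathcal B\}$\\
$H^z$&all square-free monomials over $X\setminus(X^{z1}\cup X^{z2})$\\
$H$&all products of $\bar e^{z_0}(K_0)$ with a square-free monomial over $X\setminus X^{z_0}$.
\end{tabular}
\end{center}
Add to the TBox the axiom $P^{z_0}\sqcap H\sqsubseteq F$ and, for each register $z$,
\[
G^z\sqsubseteq\exists R^z,\qquad\ran(R^z)\sqsubseteq P^z,\qquad
P^z\sqcap\exists S.(P^{z1}\sqcap P^{z2}\sqcap H^z)\sqsubseteq C.
\]
We use two facts.
\begin{enumerate}
\item[(i)] Let $\theta=(K,K_1,K_2)$, and let $n_j$ be a $zj$-code of $K'_j$ for $j=1,2$. Then $n^z(\theta)\,n_1n_2n'=X$ for some $n'$ loaded into $H^z$ iff $K_1=K'_1$ and $K_2=K'_2$.
\item[(ii)] Let $n$ be a $z_0$-code of $K$. Then $nn'=X$ for some $n'$ loaded into $H$ iff $K=K_0$.
\end{enumerate}
For (i), the product restricted to register $zj$ is $\bar e^{zj}(K_j)\,e^{zj}(K'_j)$, so \eqref{eq:test} applies. Outside $z1$ and $z2$, the three codes are square-free and use different registers, so $n'$ can supply exactly the missing variables. Fact (ii) follows in the same way. We now show that $\Omc\models(q_0,m+m)$ iff $K_0\in\mn{Acc}$.

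\smallskip\noindent\emph{Suppose $K_0\in\mn{Acc}$,} and assume that some model has at most one $m$-match. By Lemma~\ref{lem:count}(1), $\Delta_S=C_X=\{o\}$ and $F_X=\emptyset$. We show by induction on $\mn{Acc}$ that, for all $K\in\mn{Acc}$ and all $z$, the concept $P^z$ holds at $o$ with a $z$-code of $K$.

For $K\in\mathcal B$ this was loaded. Let $\theta=(K,K_1,K_2)\in\mathcal R$, where the claim holds for $K_1$ and $K_2$. Then $o$ has an $R^z$-successor $d$ along an edge with monomial $n^z(\theta)$, and $P^z$ holds at $d$ with this monomial. The element $d$ has an $S_1$-successor, that is, an $S$-successor with monomial $1$, and it must be $o$. By (i), $d\in C_X$. Hence $d=o$, which proves the claim for $K$.

Applying the claim to $K_0$ and $z_0$, fact (ii) gives $o\in F_X$, a contradiction.

\smallskip\noindent\emph{Suppose $K_0\notin\mn{Acc}$.}
Start with $o$ and the gates. For each $z$ and each $\theta=(K,K_1,K_2)\in\mathcal R$, add an $R^z$-edge from $o$ with monomial $n^z(\theta)$. It leads to $o$ if $K_1,K_2\in\mn{Acc}$, and to a fresh element $d^z_\theta$ otherwise. Give every element an $S$-edge to $o$ with monomial $1$.

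The generated interpretation is a model. At $o$, the concept $P^z$ holds only with $z$-codes of members of $\mn{Acc}$. At $d_\theta^z$, the only fact about any $P^{z'}$ is $P^z$ with monomial $n^z(\theta)$. By (i), no $d^z_\theta$ lies in $C_X$, so $C_X=\{o\}$. By (ii), $F_X=\emptyset$. By Lemma~\ref{lem:count}(2), there is exactly one $m$-match.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}, $c=3$]
Fix an alternating machine that decides a \TwoExp-complete language in space $2^\ell$, with $\ell$ polynomial in the input length \cite{CKS81}. Assume that it halts on every branch and that each non-halting configuration has two successors. Let halting configurations repeat forever.

A configuration is a map $K:\mathbb Z_{2^\ell}\to\Gamma$, where $\Gamma=\{0,1\}^\kappa$ is fixed and the symbol under the head includes the state. Let $K_0$ be the initial configuration, and let $\Gamma_{\mn{rej}}$ be the set of symbols that contain a rejecting state. There are fixed functions $f_{j,\beta}:\Gamma^3\to\Gamma$, for $j,\beta\in\{0,1\}$, such that
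\[
f_{j,\beta}(K)(i):=f_{j,\beta}\bigl(K(i-1),K(i),K(i+1)\bigr)
\]
is successor number $j$ of $K$ if $K$ is universal, successor number $\beta$ if $K$ is existential, and $K$ itself if $K$ is halting.

A \emph{run} is an infinite binary tree whose vertices carry a configuration and a bit, subject to three conditions. The root carries $K_0$. Child $j$ of a vertex carrying $(K,\beta)$ carries the configuration $f_{j,\beta}(K)$. No symbol of $\Gamma_{\mn{rej}}$ occurs. The machine accepts iff a run exists.

\smallskip\noindent\emph{Encoding.}
Let $X=\{x^z_{k,b}\mid z\in\{1,2,3,4\},\ 1\le k\le\ell,\ b\in\{0,1\}\}$. For an address $i$ with bits $i_1,\dots,i_\ell$, put $e^z(i)=\prod_kx^z_{k,i_k}$. For a square-free $n$, let $\overline n$ be the product of the variables of $X$ that do not occur in $n$. For either product, any $Z\subseteq\{1,2,3,4\}$, and any addresses $a_z,a'_z$,
\begin{equation}\label{eq:addr}
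\prod_{z\in Z}e^z(a_z)\cdot\overline{\prod_{z\in Z}e^z(a'_z)}=X\quad\text{iff}\quad a_z=a'_z\text{ for all }z\in Z.
\end{equation}

Assert $\mn{Conf}(o_*)$ and $\mn{Init}(o_*)$, and, for $b=0,1$, assert $\mn{Bit}^b(o_b)$ and $S(o_b,o_b)$. Load $C$ with $\{X\}$ at $o_0$. At both $o_0$ and $o_1$, load the following sets, where $i$ ranges over all addresses.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll@{\qquad}ll}
$G^z$&$\{e^z(i)\}$&$H^z$, $z=2,3,4$&$\{\overline{e^1(i)\,e^z(i)}\}$\\
$H$&$\{X\}$&$H^{\mn{step}}$&$\{\overline{e^1(i-1)\,e^2(i)\,e^3(i+1)\,e^4(i)}\}$\\
$H^{\mn{rej}}$&$\{\overline{e^1(i)}\}$&$H^{\gamma}$, $\gamma\in\Gamma$&$\{\overline{e^1(i)}\mid K_0(i)\ne\gamma\}$
\end{tabular}
\end{center}
All of them have the form \eqref{eq:nfa}. For $H^{\mn{step}}$, the automaton reads the bits of $i-1$, $i$ and $i+1$ in parallel and checks the carries. For $H^\gamma$, an automaton of polynomial size suffices, because $K_0$ is blank outside polynomially many cells.

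The following axioms create a tree of configurations with four copies of each tape. Here $0\le k\le\kappa$, $j\in\{0,1\}$ and $1\le z\le4$.
\begin{gather*}
\top\sqsubseteq\exists S^k,\qquad S^k\sqsubseteq S,\qquad
\mn{Conf}\sqsubseteq\exists M^j,\qquad\ran(M^j)\sqsubseteq\mn{Conf},\\
\mn{Conf}\sqcap\exists S.G^z\sqsubseteq\exists R^z.
\end{gather*}
For $\gamma=\gamma_1\cdots\gamma_\kappa\in\Gamma$, abbreviate
\[
B^{z,\gamma}=\exists R^z.\bigl(\exists S^1.\mn{Bit}^{\gamma_1}\sqcap\dots\sqcap\exists S^\kappa.\mn{Bit}^{\gamma_\kappa}\bigr).
\]
This concept with monomial $e^z(i)$ says that copy $z$ of cell $i$ holds $\gamma$. The remaining axioms detect errors:
\begin{align}
\mn{Bit}^0\sqcap\mn{Bit}^1\sqcap H&\sqsubseteq F,\tag{F1}\\
B^{1,\gamma}\sqcap B^{z,\gamma'}\sqcap\exists S.H^z&\sqsubseteq F\quad(z\ge2,\ \gamma\ne\gamma'),\tag{F2}\\
\mn{Init}\sqcap B^{1,\gamma}\sqcap\exists S.H^\gamma&\sqsubseteq F\quad(\gamma\in\Gamma),\tag{F3}\\
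B^{1,\gamma}\sqcap\exists S.H^{\mn{rej}}&\sqsubseteq F\quad(\gamma\in\Gamma_{\mn{rej}}),\tag{F4}
\end{align}
and, for all $j,\beta$ and all symbols with $\delta\ne f_{j,\beta}(\gamma,\gamma',\gamma'')$,
\begin{equation}
\exists S^0.\mn{Bit}^\beta\sqcap B^{1,\gamma}\sqcap B^{2,\gamma'}\sqcap B^{3,\gamma''}\sqcap\exists M^j.B^{4,\delta}\sqcap\exists S.H^{\mn{step}}\sqsubseteq F.\tag{F5}
\end{equation}
The TBox depends only on the machine. We show that some model has at most two $m$-matches iff a run exists. This suffices, as \TwoExp{} is closed under complement.

\smallskip\noindent\emph{From a model to a run.}
We have $o_0\in C_X$, so Lemma~\ref{lem:count}(1) gives $F_X=\emptyset$ and $|\Delta_S|\le2$. By (F1), $o_0$ and $o_1$ denote different elements, so $\Delta_S=\{o_0,o_1\}$. Hence, for each $k$, every element has an $S^k$-edge and an $S$-edge with monomial $1$ to $o_0$ or $o_1$.

Let $d\in\mn{Conf}_1$. For all $z$ and $i$, the element $d$ has an $R^z$-edge with monomial $e^z(i)$. So $B^{z,\gamma}$ holds at $d$ with monomial $e^z(i)$ for at least one $\gamma$. By (F2) and \eqref{eq:addr}, any such symbol for copy $1$ equals any such symbol for each other copy. The symbol is therefore unique and independent of $z$; call it $K^d(i)$. Choose a bit $\beta^d$ such that $d$ has an $S^0$-edge with monomial $1$ to $o_{\beta^d}$.

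For $j=0,1$, the element $d$ has an $M^j$-edge with monomial $1$ to some $d'\in\mn{Conf}_1$. By (F5) and \eqref{eq:addr}, $K^{d'}=f_{j,\beta^d}(K^d)$. By (F3), $K^{o_*}=K_0$. By (F4), no $K^d$ contains a rejecting symbol. Unfolding these edges from $o_*$ gives a run.

\smallskip\noindent\emph{From a run to a model.}
The domain consists of $o_0$, $o_1$, the gates, the vertices $d$ of the run (with root $o_*$), and a cell $(d,z,i)$ for all $d,z,i$. Besides the asserted edges, add the following.
\begin{itemize}
\item Each vertex $d$ has an $M^j$-edge with monomial $1$ to its child $j$, and an $R^z$-edge with monomial $e^z(i)$ to $(d,z,i)$.
\item Each element has exactly one $S^k$-edge for each $k$, with monomial $1$, and a parallel $S$-edge. For a vertex with bit $\beta$, the $S^0$-edge leads to $o_\beta$. For a cell $(d,z,i)$ whose symbol in the configuration of $d$ is $\gamma$, and for $k\ge1$, the $S^k$-edge leads to $o_{\gamma_k}$. All remaining $S^k$-edges lead to $o_0$.
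\end{itemize}
The generated interpretation is a model. In it, $B^{z,\gamma}$ holds only at vertices, and exactly with the monomials $e^z(i)$ for which cell $i$ of the configuration holds $\gamma$. Axiom (F1) never applies. By \eqref{eq:addr}, one of (F2)--(F5) yields the monomial $X$ only if the corresponding error occurs, and a run has no errors. So $F_X=\emptyset$, $C_X=\{o_0\}$ and $\Delta_S=\{o_0,o_1\}$. By Lemma~\ref{lem:count}(2), there are exactly two $m$-matches.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:axiom}]
An assertion is a BCQ with one atom, so Theorem~\ref{thm:np} gives membership in \NP. In the reduction for $c=1$, we have $\Omc\models(C(o),X)$ iff $X\in\mathcal F$, which gives hardness.

Over $\Trio$, entailment of $(A\sqsubseteq B,m)$ for concept names $A,B$ is in \NP{} by \cite{Pen21}. For hardness, put the circuit of the same reduction into the TBox, with a concept name $T^g$ for each gate $g$. Use $(A\sqsubseteq T^g,v)$ for an input labelled $v$, $T^{g'}\sqsubseteq T^g$ for a child $g'$ of a $+$-gate, and $T^{g_1}\sqcap T^{g_2}\sqsubseteq T^g$ for a $\times$-gate. If $r$ is in the set defined by $g$, then $A_n\subseteq T^g_{nr}$ in every model, by induction on $g$ and $nn=n$. Conversely, take a single element $d$ with $A_1=\{d\}$, and let $T^g$ hold at $d$ with exactly the monomials defined by $g$. This model refutes $(A\sqsubseteq T^g,r)$ for every other $r$. So, for the output gate $g$, the inclusion $(A\sqsubseteq T^g,X)$ is entailed iff an exact cover exists.
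\end{proof}

\end{document}
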